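\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[text={6.5in,9in}]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=red]{hyperref}

\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.\ }\em}{\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\widetilde{P}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Elementary Polynomial Representations of Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
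\maketitle

\begin{abstract}
Alman, Chan, and Williams (FOCS'16) proved that threshold functions have
\emph{probabilistic polynomial threshold functions} (PTFs) of cube-root degree.
We prove their theorem from first principles in about a page. One formula covers both the
approximate and the exact setting, and its analysis needs only Markov's inequality and
elementary estimates. We also reprove their other two polynomial constructions. Each bound
improves slightly:
\begin{itemize}
\item {\bf Probabilistic PTFs:} For error $1/s$ and growth $s$ across a gap of $\eps n$, the degree is
$O(\min\{(1/\eps)^{1/3}\log s,\ n^{1/3}\log^{2/3}s\})$. The second term was $n^{1/3}\log^{2/3}(ns)$.
\item {\bf Deterministic PTFs:} An exact threshold at $t$ takes degree $O(\sqrt{t\log s})$, with no
discrete Chebyshev polynomials.
\item {\bf Probabilistic Polynomials:} A non-recursive construction achieves degree $O(\sqrt{n\log s})$
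for every symmetric function, using $O(\log n\log s)$ random bits in place of $O(\log n\log(ns))$.
\end{itemize}
\end{abstract}

\section{Introduction}

Many algorithms based on the polynomial method need to evaluate an OR of $s$ threshold functions on a
large batch of inputs. For this purpose it suffices to have a polynomial that is bounded by $1$ below
the threshold and is much larger than $s$ above it: the sum of $s$ copies then reveals the OR. The
lower the degree, the faster the algorithm.

Chebyshev polynomials do the job on $n$ bits with degree about $\sqrt n$, and so do the probabilistic
polynomials of Alman and Williams~\cite{AW15}. The main theorem of Alman, Chan, and
Williams~\cite{ACW16} is that a random polynomial can do it with degree about $n^{1/3}$. From this they
derived faster algorithms for offline nearest neighbors, MAX-SAT, and satisfiability of threshold
circuits.

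Their polynomial is a product of two factors. A random \emph{filter} vanishes on inputs far below the
threshold, and a univariate \emph{amplifier} handles the window that remains. Their filter is the
recursive polynomial of~\cite{AW15}, applied to a random sample of the input. Their amplifier is a
Chebyshev polynomial in the approximate setting. In the exact setting it is a discrete Chebyshev
polynomial, analyzed through a quoted formula for its norm.

In this paper we keep the product form but need none of those tools. The new step is to take the
$\ell$-th power of a bounded polynomial that vanishes at the threshold, and to \emph{spread its
$\ell$-fold root} over $\ell$ consecutive integers. This can only shrink the values at integers below
the threshold, and it multiplies the value at the first integer above the threshold by $\ell!$. That
factor is just what the exact setting requires.

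\subsection{Our Results}

Throughout, $s\ge2$ and $0<\eps\le1$, and $|x|$ is the Hamming weight of $x$.

\medskip
\textbf{Probabilistic PTFs.} Our main result is a short proof of the following.

\begin{theorem}\label{thm:main}
For all $n,s,t,\eps$, there is an explicit random real polynomial $\PP$ of degree
\[ O\big(\min\{(1/\eps)^{1/3}\log s,\ n^{1/3}\log^{2/3}s\}\big) \]
such that for each $x\in\{0,1\}^n$, with probability at least $1-1/s$,
\begin{itemize}
\item $|\PP(x)|\le1$ when $|x|\le t$;
\item $\PP(x)>1$ when $|x|>t$;
\item $\PP(x)\ge s$ when $|x|\ge t+\eps n$.
\end{itemize}
\end{theorem}

This contains both parts of~\cite[Theorem 1.3]{ACW16}. In the exact setting $\eps=1/n$, it replaces the
$\log(ns)$ in their bound by $\log s$. The complete proof consists of Lemma~\ref{lem:amp} and the two
cases in Section~\ref{sec:prob}. It assumes only Markov's inequality, $1+y\le e^y$, and
$\ell!\ge(\ell/e)^\ell$.

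\medskip
\textbf{Deterministic PTFs.} The amplifier on its own gives~\cite[Theorem 1.2]{ACW16}, where the exact
bound is $O(\sqrt{t\log(st)})$.

\begin{theorem}\label{thm:det}
For all $s,\eps$ and every integer $t\ge1$, there is an explicit univariate polynomial $P$ of degree
$O(\sqrt{1/\eps}\log s)$ with $|P|\le1$ on $\{0,\ldots,t\}$, $P>1$ on $(t,\infty)$, and $P\ge s$ on
$[(1+\eps)t,\infty)$. When $\eps=1/t$, degree $O(\sqrt{t\log s})$ suffices.
\end{theorem}

\textbf{Fewer Random Bits.} A separate argument gives~\cite[Theorem 1.1]{ACW16}, which treats threshold
functions with $O(\log n\log(ns))$ random bits.

\begin{theorem}\label{thm:sym}
For every $f:\Z\to\Z$ and $n\ge2$, the function $f(|x|)$ on $\{0,1\}^n$ has a probabilistic polynomial
over $\Z$ with degree $O(\sqrt{n\log s})$ and error $1/s$, samplable from $O(\log n\log s)$ random bits.
\end{theorem}

In particular, the sample space has polynomial size when the error is constant.
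Theorem~\ref{thm:sym} is not used in proving Theorem~\ref{thm:main}. We use it afterwards to recover
the remark in~\cite{ACW16} that probabilistic PTFs also need little randomness
(Corollary~\ref{cor:seed}). Our polynomials can be substituted into the algorithms of~\cite{ACW16},
which we do not repeat here.

\section{Preliminaries}

\textbf{Notation.} Logarithms are base $2$, and $1$ counts as a power of two. For an integer vector $z$,
let $|z|:=\sum_j|z_j|$. We write $[E]$ for the $0/1$ indicator of a statement $E$. A \emph{probabilistic
polynomial} for a function, with error $1/s$, is a random polynomial that agrees with the function at
each fixed input with probability at least $1-1/s$. On $\{0,1\}^n$ every polynomial can be made
multilinear, and hence of degree at most $n$, without raising its degree.

\medskip
\textbf{Earlier Filters.} In a later paper, Alman, Chan, and Williams~\cite{ACW20} simplified their
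method for approximate nearest neighbors. As we understand it, the simplification is to use a sum of
random monomials as the filter, in the spirit of the bit sampling of Indyk and Motwani~\cite{IM98}. We
use such a filter and claim no credit for it. The product of a filter and an amplifier is
from~\cite{ACW16}.

\medskip
\textbf{Earlier Amplifiers.} Whichever filter is used, an ordinary Chebyshev polynomial gives only
$O(n^{1/3}\log s)$ in the exact setting. The full theorem calls for a polynomial of degree about
$\sqrt{w\log s}$ that is bounded by $1$ on $w$ consecutive integers and reaches $s$ at the next one.
The existence of such polynomials is classical~\cite{CR92}, and several constructions besides the
discrete Chebyshev polynomials are known. Buhrman, Cleve, de Wolf, and Zalka~\cite{BCWZ99} obtain one
from quantum search. Kahn, Linial, and Samorodnitsky~\cite{KLS96} (with a logarithmic loss) and Borwein,
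Erd\'elyi, and K\'os~\cite{BEK99} place zeros at the nearest integers; see also~\cite{Erd14}.
Sherstov~\cite{She18} multiplies $\Theta(\log s)$ Chebyshev polynomials of varying degrees, each rescaled
to vanish at one integer, by a further one that handles the remaining integers.

The shortest route to the full theorem that we can assemble from these works therefore has a monomial
filter, two different amplifiers, and a choice of parameters for each. We also place zeros at the
nearest integers. Since we obtain them by moving zeros that are already present, there is no growth to
compensate for, and one amplifier serves both settings. The polynomial $A$ in Lemma~\ref{lem:amp} is a
Chebyshev polynomial in a well-known disguise, namely $A(y)=(T_k(1+2y)-1)/2$, and $A(y)/y$ is a form of
the Fej\'er kernel. Neither fact is needed in the proof.

\section{PTFs for Threshold Functions}

\subsection{Deterministic Construction}

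We start with the amplifier. Its variable $v$ stands for the signed distance to the threshold, and $w$
is the width of the window.

\begin{lemma}\label{lem:amp}
Let $k$ be a power of two, let $\ell\ge1$ be odd, and let $w>0$. There is a polynomial $G$ of degree
$k\ell$ such that
\begin{itemize}
\item[(a)] $-1\le G(v)\le0$ for every integer $v\in[-w,0]$;
\item[(b)] $G(v)\ge(k^2v/w)^\ell$ for every real $v>0$;
\item[(c)] $G(v)\ge(k^2\ell/(3w))^\ell$ for every real $v\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $y\mapsto4y(1+y)$ fixes $0$, sends $[-1,0]$ into itself, and multiplies positive numbers by at
least $4$. Let $A$ be its $(\log k)$-fold iterate. Then $A$ has degree $k$, fixes $0$, sends $[-1,0]$
into itself, and satisfies $A(y)\ge k^2y$ for $y>0$. Define
\[ G(v)\ :=\ v(v+1)\cdots(v+\ell-1)\cdot\left(\frac{A(v/w)}{v}\right)^{\ell}. \]
Since $A(0)=0$, this is a polynomial of degree $k\ell$.

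For (a), note that $G$ vanishes at $0,-1,\ldots,-(\ell-1)$. If $-w\le v\le-\ell$, then $G(v)$ is the
product of $A(v/w)^\ell\in[-1,0]$ and the numbers $1+i/v\in(0,1]$ for $0\le i<\ell$.

For (b) and (c), we have $A(v/w)/v\ge k^2/w$. The product $v(v+1)\cdots(v+\ell-1)$ is at least $v^\ell$
when $v>0$, and at least $\ell!\ge(\ell/3)^\ell$ when $v\ge1$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:det}}
There is a polynomial $P$ of degree $O(\sqrt{1/\eps}\log s)$ with $|P|\le1$ on $\{0,\ldots,t\}$, $P>1$
on $(t,\infty)$, and $P\ge s$ on $[(1+\eps)t,\infty)$. When $\eps=1/t$, degree $O(\sqrt{t\log s})$
suffices.
\end{reminder}

\begin{proof}
Take $P(x):=1+G(x-t)$, where $w=t$ and $\ell$ is the least odd integer with $2^\ell\ge s$. The first two
properties follow from (a) and (b). The third follows from (b) if $k^2\ge2/\eps$. When $\eps=1/t$, it
also follows from (c) if $k^2\ge6t/\ell$. The least such power of two $k$ gives the stated degree
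$k\ell$, provided that $\ell\le t$ in the second case. If $\eps=1/t$ and $\ell>t$, take
$P(x):=1+s\binom{x}{t+1}$ instead.
\end{proof}

\subsection{Probabilistic Construction}\label{sec:prob}

A filter of degree $k\ell$ will narrow the window from $n$ to $w=n/k$. The ratio $k^2/w$ in
Lemma~\ref{lem:amp} then becomes $k^3/n$, which explains the cube root.

\begin{reminder}{Theorem~\ref{thm:main}}
There is a random polynomial $\PP$ of degree $O(\min\{(1/\eps)^{1/3}\log s,\ n^{1/3}\log^{2/3}s\})$ such
that for each $x\in\{0,1\}^n$, with probability at least $1-1/s$, we have $|\PP(x)|\le1$ when
$|x|\le t$, $\PP(x)>1$ when $|x|>t$, and $\PP(x)\ge s$ when $|x|\ge t+\eps n$.
\end{reminder}

\begin{proof}
We may assume $t\in\{0,\ldots,n-1\}$, since rounding $t$ down only strengthens the claim, and a
constant works if $t<0$ or $t\ge n$. Let $\ell$ be the least odd integer with $2^\ell\ge s^3$, and let
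$k$ be the least power of two with
\begin{equation}\label{eq:k}
k^3\cdot\max\{\eps n,\ell\}\ \ge\ 6n.
\end{equation}
Take $G$ from Lemma~\ref{lem:amp} with $w:=n/k$. Let $Q$ be a sum of
$M:=\lceil s\,(n/(t+1))^{k\ell}\rceil$ monomials, each a product of $k\ell$ variables, with all
variables drawn uniformly and independently from $x_1,\ldots,x_n$. Define
\[ \PP(x)\ :=\ 1+\frac{Q(x)\cdot G(|x|-t)}{s^2}. \]
Fix $x$ and put $v:=|x|-t$. Then $Q(x)$ counts the successes in $M$ independent trials, each with
success probability $\rho:=(|x|/n)^{k\ell}$. There are two cases.

\begin{itemize}
\item {\sc Case 1}: $v\ge1$. Here $M\rho\ge s$, so $\Pr[Q(x)=0]=(1-\rho)^M\le e^{-s}\le1/s$.
When $Q(x)\ge1$, we have $\PP(x)\ge1+G(v)/s^2>1$ by (b). If also $v\ge\eps n$, then (b), (c), and
\eqref{eq:k} give
\[ G(v)\ \ge\ \left(\frac{k^3\max\{\eps n,\ell\}}{3n}\right)^{\ell}\ \ge\ 2^\ell\ \ge\ s^3, \]
and so $\PP(x)\ge s$.

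\item {\sc Case 2}: $v\le0$. Here $\frac{|x|}{t+1}=1+\frac{v-1}{t+1}\le1+\frac vn\le e^{v/n}$, so
$M\rho\le2s\big(\frac{|x|}{t+1}\big)^{k\ell}\le2s\,e^{\ell v/w}$. By Markov's inequality, with
probability at least $1-1/s$,
\[ 0\ \le\ Q(x)\ \le\ 2s^2e^{\ell v/w}. \]
Suppose this holds. If $v\ge-w$, then $Q(x)\le2s^2$, and (a) gives $\PP(x)\in[-1,1]$. If $v<-w$, then
$Q(x)<2s^2e^{-\ell}\le2/s\le1$. As $Q(x)$ is an integer, it is $0$, and $\PP(x)=1$.
\end{itemize}

The degree of $\PP$ is at most $2k\ell$. If $\ell\le n$, the minimality of $k$ gives
$k\le2(6n/\max\{\eps n,\ell\})^{1/3}$, and therefore
\[ \deg\PP\ \le\ 8\min\{(1/\eps)^{1/3}\ell,\ n^{1/3}\ell^{2/3}\}. \]
If $\ell>n$, the right side exceeds $n$, so the bound holds once $\PP$ is made multilinear. Since
$\ell=O(\log s)$, the theorem follows.
\end{proof}

The applications use the theorem in the following form, which is deduced as in~\cite{ACW16}.

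\begin{corollary}\label{cor:or}
For integer $s$, there is a random polynomial in $x^{(1)},\ldots,x^{(s)}\in\{0,1\}^n$, with the degree
bound of Theorem~\ref{thm:main}, such that on each input, with probability at least $2/3$,
\begin{itemize}
\item its absolute value is at most $s$ when $|x^{(i)}|\le t$ for all $i$;
\item its value exceeds $2s$ when $|x^{(i)}|\ge t+\eps n$ for some $i$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\sum_i\PP(x^{(i)})$, with $3s$ in place of $s$ in Theorem~\ref{thm:main}, and apply a union bound.
In the second case one term is at least $3s$ and the others are at least $-1$.
\end{proof}

\begin{remark}\rm
The algorithms also need to expand $\PP$ into monomials. To keep $M$ small, first append $n$ inputs
fixed to $1$, replacing $(n,t,\eps)$ by $(2n,t+n,\eps/2)$. Then $M\le\lceil s2^{k\ell}\rceil\le2^\Delta$,
where $\Delta:=2k\ell$. If $\Delta\le n$, Horner's rule for $G$, with multilinear reduction after each
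step, expands $\PP$ in time $\poly(n)\sum_{i\le\Delta}\binom ni$. For integer $s$, the coefficients are
rationals of $\poly(n)$ bits with a common denominator. If $\Delta>n$, the multilinear form of
$s\cdot[|x|>t]$ can be used instead.
\end{remark}

\section{Probabilistic Polynomials With Fewer Random Bits}

The constructions in~\cite{AW15,ACW16,STV19} recurse on a sample of the input, testing at each level
whether the sample is near the threshold. We borrow the geometric sample sizes from~\cite{AW15} and the
limited independence from~\cite{ACW16}, but make no such tests. We write $|x|$ exactly in terms of a few
random linear forms whose values are probably small, and interpolate once.

We need two standard facts: a moment bound (compare~\cite{BR94}) and a form of Newton interpolation.
For a random variable $X$, write $\|X\|_p:=(\E|X|^p)^{1/p}$. Markov's inequality shows that
$\|X\|_p\le B$ implies $\Pr[|X|>2B]\le2^{-p}$.

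\begin{fact}\label{fact:moment}
If $p\ge2$ is even and $Y$ is a sum of $r$ bits that are $p$-wise independent, then
$\|Y-\E Y\|_p\le\sqrt{2pr}$.
\end{fact}

\begin{proof}
This is trivial for $r<p/2$. Otherwise, expand $(Y-\E Y)^p$ into products of $p$ centered bits. A
product in which some index occurs exactly once has mean zero. Every other product is at most $1$ and
involves at most $p/2$ indices. There are at most $\binom{r}{p/2}(p/2)^p\le(epr/2)^{p/2}$ of these.
\end{proof}

\begin{fact}\label{fact:interp}
For every $F:\Z^d\to\Z$ and integer $R\ge0$, some polynomial $I_R$ of degree at most $2R$ is
integer-valued on $\Z^d$ and agrees with $F$ at all $z\in\Z^d$ with $|z|\le R$.
\end{fact}

\begin{proof}
For $c\in\Z^d$, the polynomial
\[ B_c(z)\ :=\ \prod_{j=1}^d\binom{|c_j|+\sgn(c_j)z_j}{2|c_j|} \]
is integer-valued, has degree $2|c|$, and equals $1$ at $c$. If $z\in\Z^d$ has $z\ne c$ and $|z|\le|c|$,
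then some coordinate has $z_j\ne c_j$ and $|z_j|\le|c_j|$, and the $j$-th factor vanishes. So we can
take $I_{-1}:=0$ and $I_R:=I_{R-1}+\sum_{|c|=R}(F(c)-I_{R-1}(c))B_c$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:sym}}
For every $f:\Z\to\Z$, the function $f(|x|)$ has a probabilistic polynomial over $\Z$ with degree
$O(\sqrt{n\log s})$ and error $1/s$, samplable from $O(\log n\log s)$ random bits.
\end{reminder}

\begin{proof}
Pad $x$ with zeros so that $n=2^m$, and let $p$ be the least even integer with $2^p\ge s$. The values of
a random polynomial of degree less than $p$ over $\F_{2^m}$ give uniform, $p$-wise independent indices
$a_1,\ldots,a_n\in\{1,\ldots,n\}$, at a cost of $pm$ random bits. Put $Y_j:=\sum_{i\le2^j}x_{a_i}$ for
$0\le j<m$, and $Y_m:=|x|$. The linear forms $Z_0:=Y_0$ and $Z_j:=Y_j-2Y_{j-1}$ for $1\le j\le m$ satisfy
\[ |x|\ =\ \sum_{j=0}^m2^{m-j}Z_j. \]

Fix $x$. For $j\ge1$ we have $\E Y_j=2\,\E Y_{j-1}$, so Fact~\ref{fact:moment} and the triangle
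inequality give $\|Z_j\|_p\le4\sqrt{p2^j}$. This also holds for $j=0$. Summing the geometric series,
\[ \Big\|\sum_{j=0}^m|Z_j|\Big\|_p\ \le\ 14\sqrt{pn}. \]
Hence $\sum_j|Z_j|\le R:=\lceil28\sqrt{pn}\,\rceil$ with probability at least $1-1/s$.

Apply Fact~\ref{fact:interp} to $F(z_0,\ldots,z_m):=f(\sum_j2^{m-j}z_j)$. Then $I_R(Z_0,\ldots,Z_m)$ has
degree at most $2R$ in $x$, and equals $f(|x|)$ with probability at least $1-1/s$. It is integer-valued
on $\{0,1\}^n$, so its multilinear form has integer coefficients by M\"obius inversion.
\end{proof}

Since the coefficients are integers, the same polynomial works over every field.

\begin{corollary}\label{cor:seed}
For $n\ge2$, a polynomial satisfying Theorem~\ref{thm:main} can be sampled from $O(\log n\log s)$ random
bits.
\end{corollary}

\begin{proof}
Pad with zeros so that $n$ is a power of two, which changes $\eps$ by a factor of at most $2$. In the
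proof of Theorem~\ref{thm:main}, we may replace $Q$ by any filter of degree $O(k\ell)$ that, for each
$x$ with probability at least $1-1/s$, takes a value in $\{0,1\}$, equals $1$ if $|x|>t$, and equals $0$
if $|x|<t-n/k$. We build one by sampling, as in~\cite{ACW16}.

Put $p:=\ell+1$ and $r:=32k^2p$. If $r\ge n$, apply Theorem~\ref{thm:sym} to $[|x|>t]$. Otherwise, let
$Y$ be the sum of $r$ entries of $x$ at uniform, $p$-wise independent positions.
Fact~\ref{fact:moment} gives $\|Y-\E Y\|_p\le r/(4k)$, so $Y/r$ is within $1/(2k)$ of $|x|/n$ except with
probability $2^{-p}\le1/(2s)$. Now apply Theorem~\ref{thm:sym}, with fresh random bits and error
$1/(2s)$, to the function $[Y/r\ge t/n-1/(2k)]$ of the $r$ sampled entries. In both cases the degree is
$O(\sqrt{r\log s})=O(k\ell)$, and $O(\log n\log s)$ random bits are used.
\end{proof}

\section{Conclusion}

The cube-root bound comes from a factor of $k$ gained by random monomials and a factor of $k^2$ gained
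by iterating a quadratic map. Spreading a multiple root extends it to the exact setting at no cost in
degree. We close with two questions.

First, is the degree in Theorem~\ref{thm:main} optimal? Lower bounds for probabilistic PTFs were asked
for in~\cite{ACW16}, and our arguments do not address them. Second, can the number of random bits in
Theorem~\ref{thm:sym} be lowered to $O(\log n+\log s)$ by an explicit construction of the same degree?

\end{document}
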